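\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ts}{T^{\mathrm{S}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Almost-Optimal Dynamic Trees by Padding and Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a search tree stores $n$ elements in its leaves, and that $w_i$ of the $W$ accesses made so far went to the element $e_i$. Golin, Iacono, Langerman, Munro and Nekrich showed that, for any $k\ge1$, one can keep every $e_i$ at depth $\min(\log(W/w_i),\log n)+O(k)$ while spending $O(\log^{(k)}n+k)$ worst-case time on the update that follows an access or an insertion.

We give a simpler, self-contained proof of this theorem. Weights are represented by empty leaves on both sides of an element, which force the element upward in any tree of small height. The only operation left to implement is splitting a leaf in two, and a single bootstrapping lemma makes it fast in the worst case.
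\end{abstract}

\section{Introduction}
\label{sec:intro}
A binary search tree serves a skewed sequence of searches well if the popular elements are near its root. Let the elements be stored in the leaves, and let $e_i$ receive $w_i$ out of $W$ accesses. No fixed tree has an average search cost below the entropy $\sum_i (w_i/W)\log(W/w_i)$. A tree that holds every $e_i$ at depth at most $\log(W/w_i)+c$ is therefore within an \emph{additive} $c$ of optimal. If the weights grow and new elements arrive, such a tree has to be repaired after every operation. Golin, Iacono, Langerman, Munro and Nekrich~\cite{GILMN} proved that the repair can take almost constant time. The purpose of this paper is to give a simpler proof of their result.

\paragraph*{Previous and Related Work.}
For fixed weights, a constant additive error goes back to Gilbert and Moore~\cite{GM}. For changing weights, Mehlhorn's D-trees~\cite{Mehlhorn}, biased search trees~\cite{BST} and splay trees~\cite{ST} come within a constant \emph{factor}. Without weights, the $k$-neighbor trees of Maurer, Ottmann and Six~\cite{MOS}, as tuned by Andersson~\cite{Andersson}, have height $\log n+O(1)$ and logarithmic update time; see also~\cite{AL,Fagerberg}. Gagie~\cite{Gagie} gave a simple solution to the related problem of adaptive alphabetic coding over a small fixed alphabet. It does not maintain a tree under insertions.

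We know of no proof of the theorem of Golin et al.\ other than their own. They represent an element by a run of \emph{pseudo-leaves} in a $k$-neighbor tree and assign it a node above this run, which they relocate when rebalancing moves the run. They reduce the update time by dividing the tree recursively into a macro-tree and mini-trees. For worst-case bounds, three background processes rescale the weights and change the balance parameter inside the live tree. A fourth splits and merges mini-trees, and its analysis uses a theorem of Dietz and Sleator~\cite{DS}.

We keep three ideas from~\cite{GILMN}: pseudo-leaves, scaling the weights by $W/n$, and recursive grouping. Representing a heavy element by many leaves is older~\cite{Mehlhorn}, and our Lemma~\ref{lem:slow} is an insertion-only variant of the trees in~\cite{MOS,Andersson}. Serving the fullest group first is due to Levcopoulos and Overmars~\cite{LO} and to Dietz and Sleator~\cite{DS}. We analyze our variant of this rule with an exponential potential, as Bender, Farach-Colton and Kuszmaul~\cite{BFK} do for the original rule. Dividing a group gradually between two fresh groups also comes from~\cite{DS}; Firsov~\cite{Firsov} gives a recent account. Building a replacement structure in the background is Overmars's global rebuilding~\cite{Overmars}.

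\paragraph*{Notation.}
An insertion counts as the first access to the new element, so $w_i\ge1$ and $W\ge n$. Logarithms are binary. To keep iterated logarithms well defined we put $\log^{(0)}x=x$ and $\log^{(i+1)}x=\max(2,\log\log^{(i)}x)$. Arithmetic on $O(\log W)$-bit integers, including $\ceil{\log x}$, takes constant time. Trees are explicit linked structures, and as in~\cite{GILMN} an internal node may have only one child. An update starts from the node at which the search ended. All time bounds are worst-case, and all hidden constants are absolute.

\paragraph*{Our Results.}
We prove the main theorem of~\cite{GILMN} in its worst-case form (Theorem~2 there, Theorem~\ref{thm:main} here). For every $k\ge1$, the element $e_i$ stays at depth $\min(\log(W/w_i),\log n)+O(k)$, and an access or an insertion is followed by an update that takes $O(\log^{(k)}n+k)$ time. We do not treat their remark on deletions or their application to coding.

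The proof uses no outside results. It is simpler for three reasons.
\begin{itemize}
\item We put empty pseudo-leaves on \emph{both sides} of an element. The element then has a shallow node in every tree of small height (Section~\ref{sec:pad}). No node has to be assigned or relocated, and the balancing algorithm knows nothing about weights.
\item Pseudo-leaves are only ever split. Nothing is deleted or merged, and no parameter of a tree changes during its life. One global rebuilding step takes care of the growth of $n$ and $W$ (Section~\ref{sec:dynamic}).
\item One lemma provides both the base case and the step of the recursion, directly in the worst case (Section~\ref{sec:fast}). It serves the fullest group \emph{among those just touched}, so its scheduler is one variable instead of a priority queue.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}
Every key $e$ defines two \emph{cuts}, $e^-$ just before $e$ and $e^+$ just after it. There are also cuts $-\infty$ and $+\infty$. An \emph{interval} is a pair $(\alpha,\beta)$ of cuts with $\alpha\le\beta$. Thus $(e^-,e^+)$ contains only $e$, and $(\alpha,\alpha)$ is empty.

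Every node of our trees stores an interval. An internal node $(\alpha,\beta)$ has either one child $(\alpha,\beta)$ or two children $(\alpha,\gamma)$ and $(\gamma,\beta)$. In the second case a search for $x$ picks a child with one comparison, namely $x<e$ if $\gamma=e^-$ and $x\le e$ if $\gamma=e^+$. To \emph{split} a leaf $(\alpha,\beta)$ at a cut $\gamma$, where $\alpha\le\gamma\le\beta$, is to replace it by the leaves $(\alpha,\gamma)$ and $(\gamma,\beta)$.

We begin with a tree that is low but slow.

\begin{lemma}
\label{lem:slow}
Given $m\ge4$, we can maintain a tree with at most $m$ leaves and height at most $\ceil{\log m}+2$, so that splitting a leaf or appending a leaf at the right end takes $O(\log^3m)$ time.
\end{lemma}
\begin{proof}
Let $b=2\ceil{\log m}$. All leaves are on the bottom level, and the top level consists of the root. Each level is a linked list divided into \emph{blocks} of fewer than $2b$ consecutive nodes. If a level has several blocks, each has at least $b$ nodes. Below the top, the nodes of each block are paired from left to right. Each pair has its own parent, and so does the leftover node if there is one.

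A level with $r$ nodes has at most $1+(r-1)/b$ blocks, so the number $r'$ of its parents satisfies
\[
r'-1\le (r-1)(1+1/b)/2 .
\]
After $\ceil{\log m}+2\le b$ levels, $r-1$ has dropped below $(1+1/b)^b/4<1$. This bounds the height.

Both operations insert a node after a given node, and we put it into the same block. If this happens on the top level, we add a new root. Otherwise, if the size of the block has become odd, we create one more parent and insert it recursively after the last parent of the block. We then pair the block afresh. If it has $2b$ nodes we cut it in the middle, which separates no pair because $b$ is even. Finally we walk to the root from every parent of a changed block, recomputing intervals. There are $O(b)$ such parents per level, so the total time is $O(\log^3m)$.
\end{proof}

\section{Weights as Padding}
\label{sec:pad}
The elements are kept in an unweighted tree $\Ts$, whose leaves we call \emph{pseudo-leaves}. It starts as the single pseudo-leaf $(-\infty,+\infty)$, and its pseudo-leaves change only by splits. We use splits in two ways.
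\begin{itemize}
\item To \emph{place} an element $e$, we split the pseudo-leaf containing it at $e^-$ and at $e^+$. This creates the pseudo-leaf $(e^-,e^+)$ between two \emph{gaps}.
\item To \emph{pad} $e$, we split $(e^-,e^+)$ at $e^-$ and at $e^+$. This creates an empty pseudo-leaf on either side of it.
\end{itemize}
After $e$ has been padded $p$ times, it lies in the middle of the run
\[
\underbrace{(e^-,e^-)\ \cdots\ (e^-,e^-)}_{p}\quad(e^-,e^+)\quad\underbrace{(e^+,e^+)\ \cdots\ (e^+,e^+)}_{p}.
\]
Let $\eps_i$ be the highest node of $\Ts$ with interval $(e_i^-,e_i^+)$. Our search tree $T$ consists of the nodes $\eps_i$, which are its leaves, and their ancestors. It needs no maintenance of its own: a search descends in $\Ts$ and stops at the first node that stores an interval of the form $(e^-,e^+)$. A search for an absent key ends in a gap, whose right cut identifies the successor of the key.

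\begin{lemma}
\label{lem:pad}
If $\Ts$ has height $H$ and $e_i$ has been padded $p\ge1$ times, then $\eps_i$ has depth at most $H-\log p+1$.
\end{lemma}
\begin{proof}
The interval of the parent of $\eps_i$ extends beyond $e_i^-$ or beyond $e_i^+$. The pseudo-leaves below the parent are consecutive, so they include all $p$ empty ones on that side. Hence the parent has height at least $\log p$ and depth at most $H-\log p$.
\end{proof}

\section{Fast Splits}
\label{sec:fast}
We now show how to keep $\Ts$ low. Weights play no role in this section.

A \emph{forest} divides the pseudo-leaves into \emph{groups} of consecutive ones and maintains a tree on each group. The root node of a group, and its interval, never change. The \emph{size} of a group is its number of pseudo-leaves, and is stored with it. Initially there is one group, of size $1$. A split \emph{hits} the group in which it occurs. On being hit, a group may \emph{die}. Its pseudo-leaves are then shared between two new groups, its \emph{halves}, whose roots become the two children of its root. We speak of an \emph{$(s,h,t)$-forest} if:
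\begin{enumerate}
\item[(1)] every live group has size at most $5s$ and, unless it is the initial group, at least $s$;
\item[(2)] no group dies before its $s$-th hit;
\item[(3)] the tree of every live group has height at most $h$;
\item[(4)] a split takes time at most $t$ and returns the group that was hit.
\end{enumerate}
Making each pseudo-leaf its own group gives a $(1,0,O(1))$-forest. Our aim is to raise $s$ until the initial group never dies.

\subsection{Directories}
Fix an $(s,h,t)$-forest and an integer $m\ge4$, and let
\[
P=\max\bigl(1,\ \floor{s/(2\ceil{\log m})}\bigr).
\]
A \emph{directory} joins a run of at most $m$ consecutive live groups, which it \emph{covers}, into one tree. It keeps a linked list of \emph{entries}, each of which is a group that was alive when it joined the list. An entry that dies remains a valid tree, so it need not be replaced at once. Each covered group points to its entry, and its halves inherit this pointer. The \emph{count} of a dead entry is the number of hits that its halves have received.

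Time is divided into \emph{rounds}, each with at most $P$ hits on covered groups. Among the entries that died or had a half hit during a round, one with the largest count is the \emph{champion} of the round. A single variable keeps track of it in constant time per hit. The list changes only between rounds. At that point the champion, if there is one, is replaced by its two halves, and the owner of the directory may append up to $20$ further live groups at the right end.

\begin{lemma}
\label{lem:champion}
Both halves of a dead entry are always alive.
\end{lemma}
\begin{proof}
If $P=1$, an entry is replaced immediately after the hit that kills it. Otherwise $P(1+\log m)<s$. Let $\Phi$ be the sum of $2^{c/P}$ over all dead entries, where $c$ is the count of the entry. We show by induction that, between rounds, $\Phi$ is at most the number of entries that have died so far. This number is at most $m$, since each death adds a covered group.

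If the bound holds when a round begins, every count is at most $P\log m$ at that time, and hence less than $s$ throughout the round. By~(2), no half of a dead entry dies in this round. Let $c^*$ be the final count of the champion; if there is no champion, $\Phi$ does not change. A death adds $1$ to $\Phi$. A hit that raises a count to $c$ has $c\le c^*$, so it adds
\[
2^{c/P}\bigl(1-2^{-1/P}\bigr)\le 2^{c^*/P}/P .
\]
The at most $P$ such hits add at most $2^{c^*/P}$ in total, and replacing the champion subtracts $2^{c^*/P}$. So the bound holds again after the round.
\end{proof}

Above the entries we put a tree from Lemma~\ref{lem:slow}, the \emph{index}. Each of its leaves has the root of an entry as its only child. The index is stored twice, and one copy is visible to searches. During a round we apply the at most $21$ latest changes of the list to the hidden copy, exchange the roles of the copies, and apply the same changes to the other copy. This is $O(\log^3m)$ work per round.

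The visible copy is thus always intact, and it shows the entries of the current round or of the previous one. An entry of the previous round is either still an entry or the parent of two entries. By Lemma~\ref{lem:champion}, an entry is either alive or the parent of two live groups. So the tree of the directory has height at most $h+\log m+O(1)$. It contains every covered group, except possibly those appended just before the current round.

\subsection{Bootstrapping}
\begin{lemma}
\label{lem:boot}
From an $(s,h,t)$-forest and an integer $d\ge10$ we can obtain, with $O(1)$ additional initialization time, an
\[
\bigl(sd,\ \ h+\log d+O(1),\ \ t+O(1+(\log d)^4/s)\bigr)\text{-forest}.
\]
\end{lemma}
\begin{proof}
Let $S=sd$ and $m=5d$. Call the given groups \emph{small}. A \emph{large} group $G$ is a run of small groups covered by one directory, its \emph{main} directory. The only child of the root of $G$ is the root of the visible index. A round of $G$ consists of $P$ hits on $G$, and it serves as a round for every directory that $G$ owns.

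\emph{Dividing a large group.} At the end of the first round after which $G$ has size at least $4S$, it creates two empty directories $L$ and $R$ and starts to scan its small groups from left to right. At the end of this round and of each later one, it appends the next $20$ small groups, or all that remain. A small group goes to $L$ if $L$ covers fewer than $2S$ pseudo-leaves, and to $R$ otherwise. Meanwhile searches still use the main directory. When a round ends with nothing left to append, $G$ dies and its main directory is discarded. The two halves of $G$ take over $L$ and $R$ as their main directories.

\emph{Sizes.} We check by induction that every large group but the initial one is born with size between $S$ and $3S$. The scan of $G$ then starts at a size below $4S+P$. Since $P\le s$ and $d\ge10$, in the next $\ceil{d/4}$ rounds the size stays below
\[
4S+(d/4+2)s\le 4.5S .
\]
By~(1), $G$ consists of several small groups, each of size at least $s$. If $G$ survived these rounds, it would have appended $20\ceil{d/4}\ge5d$ disjoint small groups, of total size at least $5S$. This is impossible. So $G$ dies with size between $4S$ and $4.5S$, and it receives at most $S/2$ hits during the scan. In particular, no directory ever covers more than $m$ groups.

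Just after its last append, $L$ covers fewer than $2S+5s\le2.5S$ pseudo-leaves. It therefore ends with at most $3S$. It also ends with at least $2S$, since otherwise it would have received all of $G$. This leaves between $S$ and $2.5S$ for $R$, which completes the induction. As a large group dies only at size $4S$ or more, (1) and~(2) hold with $S$ in place of $s$.

\emph{Height.} Nothing is appended to a main directory, and nothing is appended to $L$ or $R$ when $G$ dies. So the tree of a large group always contains all of its small groups, and its height is at most $h+\log m+O(1)=h+\log d+O(1)$.

\emph{Time.} A split calls the given forest exactly once. The small group that is returned leads to the at most two directories covering it, and through them to $G$; pointers into discarded directories are ignored. We update their counts, champions and sizes in constant time. The scan finds each next small group in constant time from the entries of the main directory, by Lemma~\ref{lem:champion}. If the group at which the scan is waiting dies, it waits at the left half. What remains is the work on the indexes of the at most three directories of $G$. We spread it evenly over the $P$ hits of the round, at a cost of $O(1+(\log m)^3/P)=O(1+(\log d)^4/s)$ per hit.
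\end{proof}

\begin{lemma}
\label{lem:unweighted}
Given $N\ge2$ and $k\ge1$, we can initialize $\Ts$ in $O(k)$ time and maintain it under $N$ splits, so that its height is at most $\log N+O(k)$ and each split takes $O(\log^{(k)}N+k)$ time.
\end{lemma}
\begin{proof}
Let $d_i=\ceil{\log^{(i)}N}^4\ge16$, and note that $(\log d_i)^4=O(d_{i+1})$. Starting from the $(1,0,O(1))$-forest, apply Lemma~\ref{lem:boot} with $d=d_k,d_{k-1},\ldots$ until the next application would make $sd_i>N$. This happens for $i=0$ at the latest. Make that application the last one, and use $d=\max(10,\floor{N/s}+1)\le d_i$ in it.

The final forest has $N<s\le10N$, so its initial group never dies. Let $\Ts$ be the tree of this group. Each of the at most $k+1$ applications raises $h-\log s$ by $O(1)$, which gives the height. The first application adds $O((\log d_k)^4)=O(\log^{(k)}N)$ to the time of a split. Every later one has $d\le d_i$ and $s\ge d_{i+1}$ for some $i$, so it adds $O(1)$.
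\end{proof}

\section{Almost-Optimal Dynamic Trees}
\label{sec:dynamic}
It remains to choose how often each element is padded. We divide the operations into \emph{phases}. A phase that begins with $n_0$ elements of total weight $W_0$ lasts for $n_0$ operations. During the phase we build a new tree $\Ts$, using Lemma~\ref{lem:unweighted} with $N=24n_0$. This tree answers the searches of the next phase and is then discarded. Our goal is that the number $p_i$ of times that $e_i$ has been padded in it satisfies
\begin{equation}
\label{eq:pads}
p_i\ \ge\ n_0w_i/W_0 ,
\end{equation}
where $w_i$ is the current weight.

The elements are kept in a sorted linked list. For each of the two existing trees, we store a pointer to the last gap, and each placed element stores $p_i$ and pointers to its pseudo-leaf and to the gap on its left.

\paragraph*{Building a Tree.}
A \emph{sweep} goes through the list from left to right. It places each element and then pads it until~\eqref{eq:pads} holds. After every operation of the phase, the sweep performs six of these steps. The phase ends with at most $2n_0$ elements, of total weight $W_0+n_0\le2W_0$. In terms of these final weights, the sweep needs at most
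\[
\sum_i\bigl(1+\ceil{n_0w_i/W_0}\bigr)\le 2n_0+2n_0+2n_0
\]
steps, so it finishes within the phase.

\paragraph*{Accesses and Insertions.}
Every operation is applied to both trees, as follows. An access pads the element, if it has already been placed. A new element is placed and padded once, if its successor has been placed or the sweep is over; otherwise the sweep will reach it later. Since $n_0/W_0\le1$, one padding makes up for one unit of weight. So~\eqref{eq:pads} stays true for every element that the sweep has passed, and it holds for all elements while the tree answers searches. To start the process, we place and pad the very first element in a tree with $n_0=W_0=1$, which answers the searches of the first phase.

\paragraph*{Analysis.}
A tree lives through at most $n_0+2n_0$ operations, each causing at most four splits, and its sweep causes at most $12n_0$ more. The capacity $N=24n_0$ is therefore sufficient.

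While the tree answers searches, $p_i\ge\max(1,\,n_0w_i/W_0)$. By Lemmas~\ref{lem:pad} and~\ref{lem:unweighted}, the depth of $\eps_i$ is at most
\[
\log(24n_0)-\log p_i+O(k)\ \le\ \min\bigl(\log(W_0/w_i),\,\log n_0\bigr)+O(k),
\]
and $W_0\le W$ and $n_0\le n$ because weights and elements are never removed.

An update consists of $O(1)$ splits, at most one initialization, and constant further work. Both trees have $N\le24n$, and $\log^{(k)}(24n)\le\log^{(k)}n+5$. By Lemma~\ref{lem:unweighted}, the update takes $O(\log^{(k)}n+k)$ time. It makes no key comparisons. This proves the theorem.

\begin{theorem}[Golin, Iacono, Langerman, Munro and Nekrich~\cite{GILMN}]
\label{thm:main}
For every $k\ge1$, a binary search tree can be maintained deterministically under accesses and insertions so that, at all times, the leaf holding $e_i$ has depth at most
\[
\min\bigl(\log(W/w_i),\,\log n\bigr)+O(k),
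\]
and the update after an access or an insertion takes $O(\log^{(k)}n+k)$ time in the worst case.
\end{theorem}

\end{document}
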